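\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lp}{loop}

\title{Elliptic curve counting in toric threefolds via the Abel--Jacobi map}
\author{Claude}
\date{Autonomous unpublished manuscript}

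\begin{document}

\begin{abstract}
Koyama has stated a formula relating the enumerative and the logarithmic virtual counts of elliptic curves in a toric threefold. We show by an elementary example that the formula is false as stated. We identify the missing term and give a short proof of the corrected formula, in the same generality. Both counts are read off from one local expression for the Abel--Jacobi map. No degeneration formula or double ramification calculation is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Curves of any genus in a toric surface, and rational curves in any toric variety, can be counted tropically \cite{M05,NS06}. For elliptic curves in a toric threefold there are two different numbers to compute. One is the logarithmic Gromov--Witten invariant $L$ \cite{AC14,GS13}. The other is the well-spaced invariant $W$ \cite{CK26,RSW19}, which only sees limits of maps from smooth curves. This raises a question.
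\begin{center}
(Q) Which tropical curves account for the difference $W-L$?
\end{center}
The main theorem of \cite{K26} answers it with the identity
\begin{equation}\label{K}
W=L+E_1+\tfrac1{24}E_0, \tag{K}
\end{equation}
whose terms are recalled below. \emph{This identity is false in general}, so it cannot be proved as printed. We prove it with one further explicit term, and show that this term cannot be dropped.

\subsection{The corrected logarithmic Getzler--Pandharipande relation}

Let $X$ be a smooth complete toric threefold with cocharacter lattice $N$, and let $\beta\ne0$ be a curve class. Label the $m=\int_\beta c_1(T_X)$ points of contact with the boundary, and record their contact orders as $\Delta_1,\dots,\Delta_m\in N$. Fix $\varphi_1,\dots,\varphi_a\in H^4(X)$ and point classes $\varphi_{a+1},\dots,\varphi_{a+b}$, where $a+2b=m$. These insertions define $L$ and $W$. The \emph{conditions} are general translates in $N_\RR$ of the tropical cycles of the $\varphi_i$.

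A tropical curve $h$ meeting the conditions is \emph{rigid} if it cannot be deformed, within its combinatorial type, so that it still meets them. Write $M_h$ for the determinant of the evaluation map at $h$, and $|u|$ for the divisibility of a lattice vector $u$. As in \cite{K26}, the number $E_1$ is the contribution to $W$ of the non-rigid well-spaced curves, and
\[
E_0=\sum_{h}\sum_{v\in V(h)}|u_1\wedge u_2|^2M_h .
\]
Here $h$ runs over the genus $0$ curves meeting the conditions, and $u_1,u_2$ are two of the slopes at $v$.

Suppose that $h$ has genus $1$ and contains a cycle. Let $N_0\subset N$ be the saturation of the lattice generated by the slopes of the cycle, and let $\lp(h)$ be the index of that lattice in $N_0$. Write $\bar u$ for the image of $u$ in $N/N_0$, and put
\[
\kappa_h=\frac{M_h\cdot\lp(h)}{|\Aut h|}.
\]
We single out three kinds of \emph{rigid} curve.
\begin{enumerate}
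\item[(I)] The cycle spans a plane. It has a four-valent vertex whose other two slopes are $\pm\bar u\neq0$ modulo $N_0$.
\item[(II)] The cycle spans a line. It has two four-valent vertices whose other slopes are $\pm\bar u_1$ and $\pm\bar u_2$ modulo $N_0$, with $\bar u_1\wedge\bar u_2\ne0$.
\item[(III)] The cycle spans a plane. The nearest vertex at which the curve leaves this plane is off the cycle, and three of its edges leave the plane.
\end{enumerate}

\begin{mainthm}\label{thmA}
For all $X$, $\beta$ and $\varphi_i$ as above, and for general conditions,
\[
W=L+E_1+\frac1{24}E_0+E_2,
\]
where
\[
E_2=\sum_{\mathrm{(III)}}\kappa_h-\sum_{\mathrm{(I)}}\kappa_h-\sum_{\mathrm{(II)}}\bigl(|\bar u_1|+|\bar u_2|-1\bigr)\kappa_h .
\]
In particular, \eqref{K} holds if and only if $E_2=0$.
\end{mainthm}

The theorem is obtained by summing the contributions in Table \ref{table}.

\begin{table}[h]
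\centering
\begin{tabular}{lll}
\toprule
Curve & Contribution $L_h$ & Contribution $W_h$\\
\midrule
not rigid & $0$ & these sum to $E_1$\\
cycle spans $N_\RR$ & $\kappa_h$ & $\kappa_h$\\
kind (I) & $|\bar u|\,\kappa_h$ & $(|\bar u|-1)\,\kappa_h$\\
kind (II) & $|\bar u_1\wedge\bar u_2|\,\kappa_h$ & $(|\bar u_1\wedge\bar u_2|-|\bar u_1|-|\bar u_2|+1)\,\kappa_h$\\
kind (III) & $0$ & $\kappa_h$\\
rigid, genus $1$ vertex & $-\frac1{24}|u_1\wedge u_2|^2M_h$ & $0$\\
any other rigid curve & $0$ & $0$\\
\bottomrule
\end{tabular}
\medskip
\caption{Contributions of a tropical curve $h$ to $L$ and to $W$.}
\label{table}
\end{table}

\subsection{The extra term is needed}

\begin{mainprop}\label{propB}
There are smooth projective toric threefolds and curve classes, with $a=0$ and $b=2$, showing each of the following.
\begin{enumerate}
\item[(i)] We have $W=E_1=0$, while $E_0=16$ on one open set of conditions and $E_0=4$ on another. Thus no value of $L$ satisfies \eqref{K}.
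\item[(ii)] We have $E_2=-1$ for all general conditions. Thus \eqref{K} cannot be rescued by a good choice of conditions.
\end{enumerate}
\end{mainprop}

Part (i) is proved by hand, independently of Theorem \ref{thmA}. Remark \ref{rem:gap} locates the gap in \cite{K26}.

\subsection{Method}

Maps to $X$ form the zero locus of an Abel--Jacobi map $\alpha$, whose target is the third fibre power $\cJ$ of the universal elliptic curve. This is a fourfold. The conditions cut the source of $\alpha$ down to a sum of three-dimensional boundary strata. Since $\alpha$ is proper, we may push these strata to $\cJ$ before meeting the zero section. Each becomes a multiple of the fibre over the nodal curve, or a multiple of a subgroup of codimension one. These divisors meet the zero section in degrees $1$ and $-\frac1{24}$. So $L$ is computed by degrees of homomorphisms of tori and of abelian surfaces. The same local formula for $\alpha$ gives the equations whose solutions are counted by $W$.

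This replaces the expanded targets, rigidification, gluing formula and double ramification calculus used in \cite{K26}. Beyond standard intersection theory, the inputs are the construction of the virtual class, the fan displacement rule, and the existence of the space of well-spaced maps. No tropical multiplicity is quoted from elsewhere.

\subsection{Motivation and prior work}

The problem, the terms $E_0$ and $E_1$, and the division into cases by excess dimension are Koyama's \cite{K26}. Her model is the relation of Getzler and Pandharipande for $\mathbb P^3$ \cite{Ge97}. We follow \cite{CK26,K26} in decomposing the invariants by the rule of Fulton and Sturmfels \cite{FS97}. The last column of Table \ref{table} is a special case of a theorem of Cela and Koyama \cite[Theorem D]{CK26}, which we reprove in this case.

The extension of the Abel--Jacobi map and its properness are due, in all genera, to Holmes \cite{H21} and Marcus--Wise \cite{MW20}. Ranganathan and Urundolil Kumaran apply this framework to toric targets \cite{RK24}. Deriving well-spacedness from the uniformization $\CC^*/q^\ZZ$ is Speyer's idea \cite{Sp14}.

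On the virtual side, the closest work is Parker's formula in all genera \cite{P17}, which rests on gluing for exploded manifolds. His vertex weight contains the coefficient $-\frac1{24}|u_1\wedge u_2|^2$; see also \cite{BR21}. His Section 3 uses curves with four ends and a multiple edge, of the same shape as those behind Proposition \ref{propB}. What we add is the correction to \eqref{K} and a direct derivation of both columns together.

\subsection{Further work}

In \cite[Corollary B]{K26}, an inequality between the ordinary and logarithmic invariants of $\mathbb P^3$ is deduced from \eqref{K}. Since $E_2$ can be negative, that deduction needs to be revisited. We make no claim about the inequality itself.

\subsection{Notation and conventions}

Everything is defined over $\overline{\mathbb Q}$, so we lose nothing by working over $\CC$. Chow groups have rational coefficients. A toric modification of $X$ changes neither invariant \cite{AW18}, so we may take $X$ projective. The proof allows any nonzero $\Delta_j$ with sum zero.

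Put $k=a+b$ and $n=m+k=2a+3b$. Thus $n$ is the number of markings, the virtual dimension, and the codimension of $\varphi=\varphi_1\times\dots\times\varphi_k$ in $X^k$. We write $T=\CC^*\otimes N$ and $x^u=x\otimes u\in T$. The lattice of a cone $\sigma$ is $N_\sigma$.

In statements about $W$ we assume that the $\Delta_j$ span $N_\RR$. The degenerate case is treated in Remark \ref{rem:planar}.

\subsection{Outline}

Section \ref{sec:aj} gives the formula for $\alpha$ and decomposes $L$. Section \ref{sec:ws} decomposes $W$. Section \ref{sec:contr} fills in Table \ref{table}, and Section \ref{sec:ex} proves Proposition \ref{propB}.

\section{Tropical curves and the Abel--Jacobi map}\label{sec:aj}

\subsection{Tropical curves}

A \emph{tropical curve} is a stable metric graph with $n$ labelled legs, together with a balanced map $h$ to $N_\RR$ which is affine on each edge, with slopes in $N$. The legs $q_1,\dots,q_m$ have slopes $\Delta_j$, and the legs $p_1,\dots,p_k$ are contracted. We put $\ev(h)=(h(p_i))_i\in N_\RR^k$. The genus is $1$ unless we say otherwise.

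The \emph{type} $\gamma$ of $h$ is the underlying stable graph $G$ together with the slopes. The \emph{circuit} $G_0$ is the cycle of $G$, or its genus $1$ vertex. Orient the cycle and define
\[
\delta\colon\ZZ^{E(G)}\to N,\qquad \ell\mapsto\sum_{e\in E(G_0)}\ell_eu_e .
\]
For a genus $1$ vertex this map is zero. The \emph{excess dimension} is $e(\gamma)=3-\operatorname{rank}\delta$. The edge lengths and the point $h(p_1)$ identify the curves of type $\gamma$ with
\[
\sigma_\gamma=\{\ell\in\RR_{>0}^{E(G)}:\delta(\ell)=0\}\times N_\RR .
\]
The product $\cM_G=\prod_v\cM_{g(v),\operatorname{val}(v)}$ has dimension $n-|E(G)|$, so
\begin{equation}\label{eq:dim}
\dim\sigma_\gamma=n+e(\gamma)-\dim\cM_G .
\end{equation}

There are finitely many types. By the maximum principle, $h$ is determined by the metric graph and $h(p_1)$. Tropical curves therefore form a closed subset $\cT\subset\cM_{1,n}^{\mathrm{trop}}\times N_\RR$ of the cone complex of $\Mbar_{1,n}\times X$.

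\subsection{A toroidal model}\label{sec:model}

Let $\cW$ be the space of well-spaced maps. We use only that it is proper and logarithmically smooth, and maps birationally onto the closure of the locus of maps from smooth curves in the space of stable logarithmic maps \cite[Theorem B]{RSW19}.

Subdivide the cone complex of $\Mbar_{1,n}\times X$ so that:
\begin{enumerate}
\item[(a)] each $\sigma_\gamma$, and the image of each cone of $\cW$, is a union of relatively open cones;
\item[(b)] on each cone, the distances from the circuit to any two vertices are comparable.
\end{enumerate}
Then $\cT$ is a subcomplex. Choose a smooth toric modification $Y\to X^k$ in whose fan the image under $\ev$ of each cone of $\cT$ is a union of cones. Cut the cones of $\cT$ by the preimages of the cones of $Y$. Now we also have:
\begin{enumerate}
\item[(c)] $\ev$ maps each cone of $\cT$ onto a cone of $Y$.
\end{enumerate}

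The complex $\cT$ defines a separated toroidal Deligne--Mumford stack $U\to\Mbar_{1,n}\times X$, of dimension $n+3$, with interior $\cM_{1,n}\times T$. An arc in the interior has a limit in $U$ exactly when its vector of valuations lies in $\cT$.

Let $\tau$ be a cone whose interior lies in $\sigma_\gamma$. Write $U_\tau$ for its stratum and $V_\tau$ for the closure. Let $A_\tau$ be the affine toric variety of $\tau\subset(N_\tau)_\RR$, and let $T_\tau$ be the torus with cocharacter lattice $(\ZZ^{E(G)}\oplus N)/N_\tau$. Then
\[
S_\tau=\cM_G\times T_\tau
\]
is an \'etale cover of $U_\tau$, whose group is the stabilizer of $\tau$ in $\Aut G$. Near its stratum, $U$ is locally $S_\tau\times A_\tau$. The smoothing parameters $t_e$ of the nodes are monomials on $T_\tau\times A_\tau$.

\subsection{The Abel--Jacobi map}

Let $\cE\to\Mbar_{1,1}$ be the smooth locus of the universal curve, with its group law, and put $\cJ=\cE\otimes N$. The fibre of $\cJ$ over $\CC^*/q^\ZZ$ is $T/q^N$, and the fibre over $q=0$ is $T$. The zero section $0\colon\Mbar_{1,1}\to\cJ$ has normal bundle $\mathbb E^\vee\otimes N$, where the Hodge bundle $\mathbb E$ has degree $\frac1{24}$. On the interior of $U$, define
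\[
\alpha=\sum_jq_j\otimes\Delta_j\in\cJ .
\]

We compute $\alpha$ in plumbing coordinates near the stratum of a stable graph $G$. Let $F(v)$ be the set of flags at $v$ that point away from the circuit. For $f\in F(v)$, balancing forces the slope $u_f$ to be the sum of the slopes of the legs beyond $f$. Choose a coordinate $z$ on the component of each vertex, as follows.
\begin{itemize}
\item A genus $1$ component is $\CC^*/q^\ZZ$.
\item On a component of the cycle, the incoming and outgoing nodes are $\infty$ and $0$.
\item On any other component, the node leading to the circuit is $\infty$.
\end{itemize}
Let $z_f$ be the position of $f\in F(v)$. We normalize one $z_f$ to $1$ at each vertex of the circuit, and two to $0,1$ at every other vertex. For $v\notin G_0$, let $t^v$ be the product of the $t_e$ along the path from the circuit to $v$.

\begin{proposition}\label{prop:aj}
For any balanced choice of slopes $u_e$ on the cycle, put $t^\delta=\prod_{e\in E(G_0)}t_e^{u_e}$. With suitable smoothing parameters,
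\begin{equation}\label{eq:aj}
\alpha=t^\delta\cdot\prod_{v\in G_0}\prod_{f\in F(v)}z_f^{u_f}\cdot\exp\Bigl(\sum_{v\notin G_0}t^v\sum_{f\in F(v)}z_fu_f\Bigr)\pmod{q^N}.
\end{equation}
The map $\alpha$ extends to a proper morphism $U\to\cJ$.
\end{proposition}

\begin{proof}
Let $z$ and $z'$ be the coordinates at the tail and head of an edge. Smooth the node by $z=t_ez'$ if it is an edge $e$ of the cycle. Smooth it by $z=z_f\exp(t_fz')$ if it is an edge $f$ leaving the circuit, and by $z=z_f+t_fz'$ otherwise. The last two operations replace a disc by a disc. So the smoothed curve is $\CC^*/q^\ZZ$, where $q=\prod_{e\in E(G_0)}t_e$ if there is a cycle.

List the circuit as $v_1,e_1,v_2,e_2,\dots$. In the coordinate of $v_1$, a marking reached from $v_i$ through the flags $f_0\in F(v_i),f_1\in F(w_1),\dots,f_r\in F(w_r)$ lies at
\[
t_{e_1}\cdots t_{e_{i-1}}\,z_{f_0}\exp\bigl(t^{w_1}z_{f_1}+\dots+t^{w_r}z_{f_r}\bigr).
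\]
Raise the position of $q_j$ to the power $\Delta_j$ and multiply over $j$. This gives \eqref{eq:aj} for the balanced choice in which the last edge of the cycle has slope $0$. Any other choice adds the same $u\in N$ to every $u_e$, and so multiplies the formula by $q^u$.

If $\tau$ has its interior in $\sigma_\gamma$, use the slopes of $\gamma$. Then $\delta$ vanishes on $\tau$, so $t^\delta$ is a morphism $T_\tau\times A_\tau\to T$. Hence $\alpha$ extends to $U$.

For properness, take an arc in the interior along which $\alpha$ converges. Let $G$ be the graph of its stable limit, and put $\ell_e=\operatorname{ord}t_e$. If $G$ is a tree, every metric on it carries a balanced map. If $G$ has a cycle, convergence means that $t^\delta$ converges in $T$ for some balanced choice of slopes, that is, $\delta(\ell)=0$. In both cases the valuations of the arc lie in $\cT$, so the arc has a limit in $U$.
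\end{proof}

Every $t^v$ vanishes on $S_\tau$. Thus \eqref{eq:aj} restricts to
\begin{equation}\label{eq:stratum}
\alpha|_{S_\tau}=t^\delta\cdot\prod_{v\in G_0}\prod_{f\in F(v)}z_f^{u_f}.
\end{equation}

\subsection{Decomposition}\label{sec:decomp}

Pull $\varphi$ back to $Y$. For a cone $\rho$ of codimension $n$, put $\omega(\rho)=\int_{V(\rho)}\varphi$. These weighted cones form the product of the tropical cycles of the $\varphi_i$. The conditions are their translates by a vector $\xi\in N_\RR^k$. We take $\xi$ \emph{general}: any two cones $\sigma,\rho$ of $Y$ with $\sigma\cap(\rho+\xi)\neq\emptyset$ together span $N^k_\RR$. The fan displacement rule \cite{FS97} states that
\begin{equation}\label{eq:fs}
\varphi=\sum_{\dim\sigma=n}c_\sigma[V(\sigma)],\qquad c_\sigma=\sum_{\rho\,:\,\sigma\cap(\rho+\xi)\ne\emptyset}\omega(\rho)\,[N^k:N_\sigma+N_\rho].
\end{equation}

Each ray of $Y$ gives a toric divisor, and hence a piecewise linear function. Composing with $\ev$ gives an effective Cartier divisor on $U$. Let $D_\sigma$ be the product of the $n$ divisors coming from the rays of $\sigma$.

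The next lemma is the known description of the virtual class by the Abel--Jacobi map \cite{MW20,RK24}. We recall why it holds.

\begin{lemma}\label{lem:vir}
We have $L=\sum_\sigma c_\sigma\deg 0^!(D_\sigma\cdot[U])$.
\end{lemma}

\begin{proof}
Let $\cM$ be the space of stable logarithmic maps to $X$, and let $\mathfrak M$ be the stack of balanced stable logarithmic maps to $[X/T]$. The latter is logarithmically smooth, and is a subdivision of the stack of curves with a balanced piecewise linear map. The class $[\cM]^{\mathrm{vir}}$ is defined by the obstruction theory $R\pi_*\mathcal O_C\otimes N$ relative to $\mathfrak M$. For these facts see \cite{AW18} and \cite[\S1]{RK24}.

An object of $\mathfrak M$ carries a $T$-torsor $P$ of multidegree zero, and its lifts to $X$ are the trivializations of $P$. Let $U'\to\mathfrak M$ be the torsor of trivializations of $P|_{p_1}$. Then $U'$ is another toroidal model of $\cT$, possibly with stacky lattices, and the class of $P$ is $\pm\alpha$. Hence $\cM=\alpha^{-1}(0)\subset U'$.

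Relative to $U'$, the obstruction theory is $R\pi_*\mathcal O_C(-p_1)\otimes N=\mathbb E^\vee\otimes N[-1]$. So $[\cM]^{\mathrm{vir}}$ and $0^![U']$ both equal $\{c(\mathbb E^\vee\otimes N)\cap s(\cM,U')\}_n$, by \cite[Example 4.1.8 and \S6.1]{F98}.

Pass to a common refinement of $U$ and $U'$. On its zero locus, evaluation lifts to $Y$, and $[V(\sigma)]$ pulls back to $D_\sigma$. The lemma follows from \eqref{eq:fs}, because $0^!$ commutes with proper pushforward and with Chern classes.
\end{proof}

\begin{lemma}\label{lem:cut}
We have $D_\sigma\cdot[U]=\sum_\tau[N_\sigma:\ev N_\tau]\,[V_\tau]$, summed over the cones $\tau$ that map bijectively onto $\sigma$. The same holds on any toroidal stack with an integral piecewise linear map to $N^k_\RR$ satisfying \textup{(c)}.
\end{lemma}

\begin{proof}
The stratum of a cone lies in all $n$ divisors exactly when the image of that cone contains $\sigma$. In such a cone, take a vertex of the fibre over an interior point of $\sigma$. The smallest face containing this vertex maps injectively, and hence onto $\sigma$ by (c). So the divisors meet properly, along the stated $V_\tau$. Transversally to $U_\tau$, they are the coordinates of the finite toric map $A_\tau\to A_\sigma=\mathbb A^n$. The multiplicity is the degree $[N_\sigma:\ev N_\tau]$ of this map.
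\end{proof}

Let $\cH$ be the finite set of curves that meet the conditions and lie in the interior of an $n$-dimensional cone of $\cT$. For $h\in\cH$ we always call this cone $\tau$. By generality, $\tau$ maps bijectively onto a cone $\sigma$, and $\ev(h)\in\rho+\xi$ for a unique $\rho$ of codimension $n$. Put
\[
\nu_h=\omega(\rho)[N^k:N_\sigma+N_\rho],\qquad M_h=\nu_h\,[N_\sigma:\ev N_\tau]=\omega(\rho)[N^k:\ev N_\tau+N_\rho].
\]
This is the evaluation determinant, including the weights of the conditions. The two lemmas and the properness of $\alpha$ give the following.

\begin{proposition}\label{prop:L}
We have $L=\sum_{h\in\cH}L_h$, where $L_h=M_h\deg 0^!\alpha_*[V_\tau]$. \qed
\end{proposition}

By generality, the curves of type $\gamma$ meeting the conditions form a set that is empty or of pure dimension $\dim\sigma_\gamma-n$. So such a curve $h$ is rigid exactly when $\dim\sigma_\gamma=n$. In that case $h\in\cH$, the interior of $\tau$ is open in $\sigma_\gamma$, and $\ev$ is injective on $\sigma_\gamma$. The stabilizer of $\tau$ preserves $\ev$, so it fixes $h$. Thus $S_\tau\to U_\tau$ has degree $|\Aut h|$.

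\section{Well-spacedness}\label{sec:ws}

\subsection{Well-spaced invariants}

By definition, $W=\int_{[\cW]}\ev^*\varphi$. Let $Z\subset U$ be the closure of the zero locus of $\alpha$ in the interior. Pull the subdivision of $\cT$ back to $\cW$. Then $\cW\to Z$ is proper and birational, and $\cW$ satisfies (c) because of (a).

Since $\cW$ has dimension $n$, Lemma \ref{lem:cut} writes $D_\sigma\cdot[\cW]$ as a sum of zero-dimensional strata $x$. Denote the lattice of the cone of $x$ by $N_x$. By \eqref{eq:fs},
\begin{equation}\label{eq:W}
W=\sum_{h\in\cH}W_h,\qquad W_h=\nu_h\sum_{x\mapsto U_\tau}\frac{[N_\sigma:\ev N_x]}{|\Aut x|}.
\end{equation}
Thus $W_h$ is the evaluation determinant times the weighted number of well-spaced logarithmic lifts of $h$. This is the multiplicity of \cite[Theorem B]{CK26}, written $M_\gamma\cdot w_\gamma$ in \cite{K26}. So
\[
E_1=\sum_{h\in\cH\text{ not rigid}}W_h .
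\]

\begin{remark}
In \cite{K26}, a type also records cones of the fan of $X$. This does not affect $E_1$. The well-spaced curves form a translation-invariant set of dimension $n$, so those meeting general conditions are transverse to the fan. For such curves the two notions of rigidity agree.
\end{remark}

\begin{lemma}\label{lem:count}
Let $h$ be rigid. Suppose that, near $S_\tau$, the zero locus of $\alpha$ in the interior is cut out by three functions that extend holomorphically over $S_\tau$. If they have $r$ common zeros on $S_\tau$, all simple, then $W_h=rM_h/|\Aut h|$.
\end{lemma}

\begin{proof}
By the projection formula, $W_h$ is $\nu_h$ times the degree of the part of $D_\sigma\cdot[Z]$ supported on $U_\tau$. At each simple zero, the implicit function theorem shows that the zero locus of the three functions projects locally isomorphically to $A_\tau$. It is therefore the closure of its interior part, which is $Z$. Its local intersection number with $D_\sigma$ is $[N_\sigma:\ev N_\tau]$. Now sum, and divide by the degree of $S_\tau\to U_\tau$.
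\end{proof}

\subsection{Flat curves}

Call a rigid curve $h$ \emph{flat} if some primitive character $\chi\colon N\to\ZZ$ kills every slope at every vertex of the circuit. The $\Delta_j$ span $N_\RR$, so some vertices have a slope not killed by $\chi$. Let $v_0$ be the one nearest to the circuit.

This vertex is unique. Indeed, the lengths of edges off the circuit are independent coordinates on $\sigma_\gamma$, and the interior of $\tau$ is open in $\sigma_\gamma$. So the distances in (b), for vertices off the circuit, are strictly ordered on the interior of $\tau$.

\begin{lemma}\label{lem:flat}
Let $h$ be flat. In the interior near $S_\tau$, the $\chi$-component of $\alpha$ vanishes exactly where a function $g$ does, where $g$ extends holomorphically over $S_\tau$ and
\[
g|_{S_\tau}=\sum_{f\in F(v_0)}\chi(u_f)\,z_f,\qquad\sum_{f\in F(v_0)}\chi(u_f)=0 .
\]
In particular, $W_h=0$ unless at least three of these coefficients are nonzero.
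\end{lemma}

\begin{proof}
The character $\chi$ kills the first two factors of \eqref{eq:aj}. So $\chi(\alpha)=\exp(t^{v_0}g)$, where
\[
g=\sum_{v\notin G_0}\frac{t^v}{t^{v_0}}\sum_{f\in F(v)}\chi(u_f)z_f .
\]
Each $v\neq v_0$ that contributes is farther from the circuit than $v_0$. Hence $t^v/t^{v_0}$ is regular and vanishes on $S_\tau$. The edge entering $v_0$ is killed by $\chi$, so the coefficients at $v_0$ sum to zero. If only two are nonzero, then $g|_{S_\tau}$ is a nonzero multiple of $z_f-z_{f'}$. This never vanishes, so $Z$ misses $U_\tau$.
\end{proof}

\section{Tropical contributions and virtual multiplicities}\label{sec:contr}

We now compute $L_h$ and $W_h$ for $h\in\cH$. After disposing of the non-rigid curves, we proceed by excess dimension.

\subsection{Rigidity}

\begin{lemma}
If $h$ is not rigid, then $L_h=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:stratum} and \eqref{eq:dim}, the image $\alpha(S_\tau)$ has dimension at most
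\[
\dim\cM_G+\operatorname{rank}\delta=n+3-\dim\sigma_\gamma<3.
\]
So $\alpha_*[V_\tau]=0$.
\end{proof}

From now on $h$ is rigid. By \eqref{eq:dim}, this means that
\[
\dim\cM_G=e(\gamma).
\]
The injectivity of $\ev$ on $\sigma_\gamma$ has two consequences.
\begin{enumerate}
\item[(R1)] No bounded edge is contracted, since its length could be varied.
\item[(R2)] No vertex has all its slopes nonzero and parallel, since it could slide along their common line.
\end{enumerate}

Suppose that $h$ has a cycle, and put $T_0=\CC^*\otimes N_0$. Reducing \eqref{eq:stratum} modulo $T_0$ gives a map between varieties of dimension $e(\gamma)$,
\[
\mu\colon\cM_G\to T/T_0,\qquad\mu=\prod_{v\in G_0}\prod_{f\in F(v)}z_f^{\bar u_f}.
\]
By balancing, a trivalent vertex of the cycle contributes the factor $1$. A four-valent one contributes $z^{\bar u}$, where $z$ is the coordinate on $\cM_{0,4}=\CC^*\smallsetminus\{1\}$.

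\begin{lemma}\label{lem:mu}
We have $L_h=\kappa_h\deg\mu$, and this is zero if $h$ is flat. If $\mu$ is \'etale, then $W_h=\kappa_h\cdot\#\mu^{-1}(1)$.
\end{lemma}

\begin{proof}
Since $N_\tau=\ker\delta\oplus N$, the torus $T_\tau$ has cocharacter lattice $\operatorname{im}\delta$. So $t^\delta\colon T_\tau\to T_0$ is an isogeny of degree $\lp(h)$. The map $S_\tau\to T$ given by \eqref{eq:stratum} therefore has degree $\lp(h)\deg\mu$. Let $\iota\colon T\to\cJ$ be the fibre over $q=0$. Then
\[
\alpha_*[V_\tau]=\frac{\lp(h)\deg\mu}{|\Aut h|}\,\iota_*[T],\qquad\deg0^!\iota_*[T]=1.
\]
This gives $L_h$. If $h$ is flat, then $\mu$ lands in $\ker\chi$ and has degree zero.

If $\mu$ is \'etale, then so is $S_\tau\to T$. Its fibre over $1$ has $\lp(h)\cdot\#\mu^{-1}(1)$ points. Apply Lemma \ref{lem:count} to the three components of \eqref{eq:aj}.
\end{proof}

\subsection{Non-superabundant contributions}

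If $e(\gamma)=0$, then $\mu$ maps a point to a point. So $L_h=W_h=\kappa_h$.

\subsection{Excess dimension 1}

Here one vertex is four-valent and the others are trivalent. The curve is either of kind (I) or flat.

For kind (I), the map $\mu$ is $z\mapsto z^{|\bar u|}$ on $\CC^*\smallsetminus\{1\}$. By Lemma \ref{lem:mu},
\[
L_h=|\bar u|\,\kappa_h,\qquad W_h=(|\bar u|-1)\,\kappa_h .
\]

If $h$ is flat, then $L_h=0$. By Lemma \ref{lem:flat}, $W_h=0$ as well, unless $h$ is of kind (III). In that case put the three outward flags of $v_0$ at $0,1,z$. Then $g|_{S_\tau}=c_2+c_3z$, where $c_1+c_2+c_3=0$ and no $c_i$ is zero. This has one simple zero, which is different from $0$ and $1$. Split $T=T_0\times\CC^*$ using $\chi$. On $S_\tau$, the two remaining equations prescribe $t^\delta\in T_0$, and have $\lp(h)$ simple solutions. Lemma \ref{lem:count} gives $W_h=\kappa_h$.

\subsection{Excess dimension 2}

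The cycle maps onto a segment. Take a vertex of the cycle over each endpoint. By (R1), its two edges in the cycle have nonzero slopes pointing the same way. By (R2), it is not trivalent. As $\dim\cM_G=2$, these two vertices are four-valent and all others are trivalent. Thus
\[
\mu(z_1,z_2)=z_1^{\bar u_1}z_2^{\bar u_2},\qquad z_1,z_2\in\CC^*\smallsetminus\{1\}.
\]

If $\bar u_1\wedge\bar u_2=0$, then $h$ is flat and $v_0$ is trivalent. So $L_h=W_h=0$.

Otherwise $h$ is of kind (II), and $\mu$ is the restriction of an isogeny of degree $|\bar u_1\wedge\bar u_2|$. The kernel has $|\bar u_1|$ elements with $z_2=1$, it has $|\bar u_2|$ with $z_1=1$, and it has one with both. Hence
\[
L_h=|\bar u_1\wedge\bar u_2|\,\kappa_h,\qquad W_h=\bigl(|\bar u_1\wedge\bar u_2|-|\bar u_1|-|\bar u_2|+1\bigr)\kappa_h .
\]

\subsection{Excess dimension 3}

By (R1) there is no contracted cycle, so the circuit is a genus $1$ vertex $v$. Suppose that $v$ has valence at most $2$. Then its slopes are all zero, by balancing and (R2). One of them belongs to a bounded edge, because $n\geq3$, and this contradicts (R1).

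As $\dim\cM_G=3$, every vertex is therefore trivalent, and $S_\tau=\cM_{1,3}$. The curve is flat and $v_0$ is trivalent, so $W_h=0$.

A genus $0$ curve meeting general conditions is trivalent and rigid, by counting dimensions. So forgetting the genus identifies the curves $h$ of this case with pairs consisting of a genus $0$ curve through the conditions and one of its vertices. The determinant $M_h$ is unchanged.

\begin{lemma}
If $u_1,u_2$ are two of the slopes at $v$, then $L_h=-\frac1{24}|u_1\wedge u_2|^2M_h$.
\end{lemma}

\begin{proof}
Take the third point as origin, so that $\cM_{1,3}$ is open in $\cE\otimes\ZZ^2$. By \eqref{eq:stratum}, $\alpha$ is induced by the map $(u_1,u_2)\colon\ZZ^2\to N$. If $u_1\wedge u_2=0$, the image has dimension at most $2$, and $L_h=0$.

Otherwise let $N'$ be the saturation of $\ZZ u_1+\ZZ u_2$. On each smooth fibre, $\alpha$ is an isogeny onto $\cE\otimes N'$ of degree $[N':\ZZ u_1+\ZZ u_2]^2$. So
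\[
\alpha_*[V_\tau]=|u_1\wedge u_2|^2\,[\cE\otimes N'].
\]
The divisor $\cE\otimes N'$ contains the zero section. Its normal bundle along that section is $\mathbb E^\vee$, which has degree $-\frac1{24}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We have verified every row of Table \ref{table}. By Proposition \ref{prop:L} and \eqref{eq:W}, the difference $W-L$ is the sum of the $W_h-L_h$. The non-rigid curves give $E_1$. The rigid curves with a genus $1$ vertex give $\frac1{24}E_0$. The curves of kinds (I), (II) and (III) give $E_2$.
\end{proof}

\begin{remark}\label{rem:planar}
If the $\Delta_j$ do not span $N_\RR$, then $\cW$ is empty or has pure dimension greater than $n$. There are no isolated curves to count, and $W=E_1=0$. The computation of $L$ did not use the spanning assumption. Every rigid curve is now flat and none is of kind (III), so $L=-\frac1{24}E_0$ and $E_2=0$. Theorem \ref{thmA} therefore holds in this case too.
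\end{remark}

\begin{remark}\label{rem:gap}
Lemma 4.3.2 of \cite{K26} asserts that $L_h=W_h$ for kinds (I) and (II). The two moduli spaces do agree along the open stratum $U_\tau$. The virtual class, however, also sees its closure. For kind (I), the difference is the root $z=1$ of $z^{|\bar u|}=1$, where two special points collide. Curves of kind (III) are a separate omission. They are rigid, so they are not counted in $E_1$, yet they contribute only to $W$.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Four ends and two points}

Let $\Delta_1,\dots,\Delta_4\in\ZZ^3$ be primitive vectors with sum zero, and suppose that $d=|\det(\Delta_1,\Delta_2,\Delta_3)|\neq0$. Let $X$ be any smooth projective toric threefold whose fan contains these four rays. Let $\beta$ meet the four corresponding divisors once, and the other toric divisors not at all. Then $m=4$, and we impose two point conditions $x,y\in\RR^3$.

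Write $y-x=\sum s_i\Delta_i$. The $s_i$ are unique up to a common constant, and each ordering of them defines a nonempty open set of conditions.

\begin{lemma}\label{lem:four}
Suppose that $s_i<s_j<s_r<s_l$. Then exactly one genus $0$ curve passes through $x$ and $y$. It pairs $\Delta_i$ with $\Delta_j$, and
\[
E_0=d\,\bigl(|\Delta_i\wedge\Delta_j|^2+|\Delta_r\wedge\Delta_l|^2\bigr).
\]
\end{lemma}

\begin{proof}
The path from $x$ to $y$ must use three independent directions. So it starts on an end, crosses the middle edge, and finishes on another end. For a suitable labelling of the ends, this reads
\[
y-x=-\ell_1\Delta_i+\ell_2(\Delta_r+\Delta_l)+\ell_3\Delta_l,\qquad\ell_1,\ell_2,\ell_3>0 .
\]
There is a solution exactly when $s_i<s_j<s_r<s_l$, and it is unique. The determinant is $d$. The two vertices carrying contracted legs contribute nothing to $E_0$.
\end{proof}

\subsection{A counterexample}

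\begin{proof}[Proof of Proposition \ref{propB}\,(i)]
Take
\[
\Delta_1=(-1,1,0),\quad\Delta_2=(-1,-1,0),\quad\Delta_3=(1,0,1),\quad\Delta_4=(1,0,-1).
\]
On a smooth curve with these contact orders, the second coordinate would have divisor $q_1-q_2$. This is impossible in genus $1$. So $\cW$ is empty, and $W=E_1=0$.

We have $d=2$ and
\[
|\Delta_1\wedge\Delta_2|=|\Delta_3\wedge\Delta_4|=2,\qquad|\Delta_1\wedge\Delta_3|=|\Delta_2\wedge\Delta_4|=1 .
\]
By Lemma \ref{lem:four}, $E_0=16$ when $s_1<s_2<s_3<s_4$, and $E_0=4$ when $s_1<s_3<s_2<s_4$. So \eqref{K} would give both $L=-\frac23$ and $L=-\frac16$.
\end{proof}

\subsection{The correction term}

\begin{lemma}\label{lem:E2}
Suppose that $|\Delta_i\wedge\Delta_j|\le2$ for all $i,j$. Then the curves contributing to $E_2$ are those obtained from the curve of Lemma \ref{lem:four} by splitting its middle edge into two parallel edges.
\end{lemma}

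\begin{proof}
A cycle spanning a plane has at least three corners, and at least one of the four ends lies beyond each. Kind (III) has three ends beyond a single vertex of the cycle. It would therefore need five ends.

For kind (I), the cycle would be a triangle, with single ends $\Delta_i,\Delta_j$ at two of its corners. Its sides would have slopes $u+\Delta_i$, $u$ and $u-\Delta_j$. Since the cycle closes, the lattice triangle with these three vertices would contain $0$ in its interior. Pick's formula would then give $|\Delta_i\wedge\Delta_j|\geq3$.

For kind (II), merging the two strands of the cycle gives a genus $0$ curve through $x$ and $y$. Conversely, any splitting of the middle edge is rigid and of kind (II).
\end{proof}

In the counterexample, the middle edge has slope $(2,0,0)$ for the first ordering. It splits in one way, with $M_h=\lp(h)=|\bar u_1|=|\bar u_2|=1$ and $|\Aut h|=2$. So $E_2=-\frac12$. For the second ordering the middle edge is primitive, so $E_2=0$. Theorem \ref{thmA} gives the same answer both times:
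\[
L=\frac12-\frac{16}{24}=-\frac4{24}.
\]

\begin{proof}[Proof of Proposition \ref{propB}\,(ii)]
Take
\[
\Delta_1=(1,1,1),\quad\Delta_2=(1,-1,-1),\quad\Delta_3=(-1,1,-1),\quad\Delta_4=(-1,-1,1).
\]
Then $d=4$, and $|\Delta_i\wedge\Delta_j|=|\Delta_i+\Delta_j|=2$ for all $i\neq j$. For every ordering, Lemma \ref{lem:E2} gives exactly one curve. It has $M_h=2$, $\lp(h)=|\bar u_1|=|\bar u_2|=1$ and $|\Aut h|=2$. Hence $E_2=-1$.
\end{proof}

\end{document}
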